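\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic completeness with repulsive potential]{A short proof of
asymptotic completeness for the Schr\"odinger equation with repulsive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bony, Carles, H\"afner and Michel on
the existence and asymptotic completeness of wave operators for short range
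perturbations of $-\Delta-|x|^\alpha$, for all $0<\alpha\le 2$ and in every
dimension. Complex dilations turn the unperturbed group into a contraction
semigroup. Averaging the energy identity of this semigroup over the dilation
angle gives a scalar differential inequality, which yields the propagation
estimate required by Enss' method. We use no Mourre theory, no
pseudo-differential calculus and no limiting absorption principle. The proof
extends to anisotropic homogeneous potentials and to an integral short range
condition.
\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to a short proof of asymptotic completeness for the pair
of Hamiltonians
\begin{equation}\label{eq:def}
H_0=-\Delta-|x|^\alpha\quad;\quad H=H_0+V(x)\quad;\quad
0<\alpha\le 2,\quad x\in\R^n,\quad n\ge 1.
\end{equation}
The repulsive potential drives the particle to infinity faster than the free
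motion does, so $V$ may decay more slowly than in the usual short range theory.
The relevant rate can be read off from a classical computation, which is also
the model for our proof. Along a trajectory of $\xi^2-|x|^\alpha$, the quantity
$a=x\cdot\xi$ satisfies, by Young's inequality,
\begin{equation}\label{eq:class1}
\dot a=2\xi^2+\alpha|x|^\alpha\gtrsim|a|^\gamma,\qquad
\gamma=\frac{2\alpha}{2+\alpha}\in\,]0,1].
\end{equation}
Once it is positive, $a$ grows at least exponentially if $\alpha=2$. If
$\alpha<2$, it grows at least like $t^\kappa$, where
\[
\kappa=\frac1{1-\gamma}=\frac{2+\alpha}{2-\alpha}>1.
\]
On a fixed energy level we also have, with $\jap x=(1+|x|^2)^{1/2}$,
\begin{equation}\label{eq:class2}
|a|\lesssim\jap x^{1+\alpha/2}.
\end{equation}
Hence $p_\alpha(x(t))\gtrsim t$ for large $t$, where
\[
p_\alpha(x)=\begin{cases}
\jap x^{1-\alpha/2}&\text{if }0<\alpha<2,\\
\ln\jap x&\text{if }\alpha=2.
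\end{cases}
\]
Following J.-F.~Bony, R.~Carles, D.~H\"afner and L.~Michel \cite{BCHM}, we take
$V=V^1+V^2$, with $V^1$ and $V^2$ real and measurable, and such that
\begin{gather}
V^1\text{ has compact support and }V^1(1-\Delta)^{-1}\text{ is compact},
\label{va1}\\
V^2\in L^\infty(\R^n)\quad\text{and}\quad
|V^2(x)|\lesssim p_\alpha(x)^{-1-\varepsilon}\text{ a.e., for some }
\varepsilon>0.\label{va2}
\end{gather}
Then $H_0$ and $H$ are self-adjoint on the same domain (see
Section~\ref{sec:domain}). Let $\one^c(H)$ be the projection onto the orthogonal
complement $\mathcal H_c$ of the eigenvectors of $H$. The statement we prove is
the main result of \cite{BCHM}, Theorem~1.1 there.

\begin{theo}[Asymptotic completeness]\label{th:main}
Suppose that $0<\alpha\le2$ and that \eqref{va1} and \eqref{va2} hold. The wave
operator
\[
\Omega^+=\slim_{t\to+\infty}e^{itH}e^{-itH_0}
\]
exists, and satisfies $(\Omega^+)^*\Omega^+=\one$ and
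$\Omega^+(\Omega^+)^*=\one^c(H)$. Moreover
\begin{equation}\label{eq:W2}
\slim_{t\to+\infty}e^{itH_0}e^{-itH}\one^c(H)
\end{equation}
exists and equals $(\Omega^+)^*$.
\end{theo}

The original proof rests on Mourre theory. Its authors observe that the
generator of dilations $A$ has a positive commutator with $H_0$, but they set it
aside because this commutator is not $H_0$--bounded. Instead they build two
pseudo-differential conjugate operators, one for $\alpha<2$ and one for
$\alpha=2$. They handle the energy cut-offs with the Weyl--H\"ormander calculus,
prove $C^{1+\delta}$ regularity by interpolation, and then invoke abstract
limiting absorption and minimal velocity theorems.

K.~Itakura \cite{It1} later obtained resolvent bounds without Mourre theory or
pseudo-differential operators. He uses the weighted commutator method of Ito and
Skibsted, a compactness argument, and a Rellich type uniqueness theorem proved
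in a separate paper. His perturbations may be long range, but they are locally
bounded. Together with Kato's theory of smooth operators, these bounds give
another proof of Theorem~\ref{th:main} when $V$ is bounded. Stationary wave
operators are constructed in \cite{It2}, for $\alpha<2$ and $V$ of class $C^1$.
Strong propagation estimates for $\alpha<2$, based on yet another conjugate
operator, were proved by A.~Ishida and M.~Kawamoto \cite{IK} in order to show
that wave operators fail to exist for slowly decaying potentials.

We return to the generator of dilations, and we use the size of its commutator
with $H_0$ as in \eqref{eq:class1}. Formally,
\[
e^{-\theta A}H_0e^{\theta A}=-e^{-2i\theta}\Delta-e^{i\alpha\theta}|x|^\alpha .
\]
For $0<\theta\le1$, the imaginary part of this operator is at most
$-c\theta(-\Delta+|x|^\alpha)$, hence at most $-c'\theta\jap A^\gamma$. It
follows that, for an outgoing state $\phi$, the average
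\[
y(t)=\int_0^1\big\|e^{-\theta A}e^{-itH_0}\phi\big\|^2\,\theta\,d\theta
\]
satisfies $y'\le-c''y^{(3-\gamma)/2}$. There is no remainder term, and no
localization in energy is needed. An elementary counterpart of \eqref{eq:class2}
turns the decay of $y$ into decay in position space. The potential $V$ enters
only at the end, through Cook's integral, and is never commuted with anything.

Several ingredients are borrowed. The last step is the argument of V.~Enss
\cite{Enss}, in the form given by E.~Mourre \cite{Mourre} and P.~Perry
\cite{Perry}, where incoming and outgoing states are defined by means of $A$.
Complex dilations are due to J.~Aguilar and J.-M.~Combes \cite{AC}, and were
applied to the Stark Hamiltonian and its time evolution by I.~Herbst
\cite{Herbst}. I.~M.~Sigal and X.~Wu \cite{SW} use analytic deformations of a
propagator to prove maximal velocity bounds. The closest idea is that of
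A.~Soffer \cite{Soffer}, who showed that $\tanh(A/R)$ is monotone along the
evolution for bounded, dilation analytic, repulsive potentials. Our operators
$J_\pm$ below are his smooth outgoing and incoming projections. The step that we
have not found in earlier work is the closed inequality for the average $y$.

Here is the plan of the paper.
\begin{itemize}
\item Section~\ref{sec:ele} deals with domains and proves the operator versions
of the inequalities in \eqref{eq:class1} and \eqref{eq:class2}.
\item Section~\ref{sec:prop} contains the propagation estimate for $H_0$.
\item Theorem~\ref{th:main} is proved in Section~\ref{sec:complet}.
\item Section~\ref{sec:gen} records two extensions that the proof gives directly.
\end{itemize}
We use no result of \cite{BCHM}, and we do not discuss the asymptotic velocity,
which is also constructed there.

\section{Elementary properties}\label{sec:ele}

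The norm and the scalar product are those of $L^2=L^2(\R^n)$, the latter being
linear in its second argument. The constants implicit in $\lesssim$ depend only
on $n$, $\alpha$ and $V$, and $\asymp$ means that $\lesssim$ holds both ways. We
write $\one_R$ for the indicator function of the ball $\{|x|\le R\}$. We fix
$\chi\in C_0^\infty(\{|x|<2\};[0,1])$ with $\chi=1$ on the unit ball, and we set
$\chi_R=\chi(\cdot/R)$.

\subsection{Domain and compactness}\label{sec:domain}

By the Faris--Lavine theorem \cite[Theorem~X.38]{RS}, $-\Delta+W$ is essentially
self-adjoint on $C_0^\infty(\R^n)$ whenever $W$ is real, locally bounded and
bounded below by $-C\jap x^2$. Thus $H_0$ is self-adjoint on
$\{u\in L^2;\ (-\Delta-|x|^\alpha)u\in L^2\}$. This domain contains the
compactly supported elements of the Sobolev space $W^{2,2}$, and interior
regularity for the Laplacian gives
\begin{equation}\label{eq:elliptic}
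\|\chi_Ru\|_{W^{2,2}}\le C_R\big(\|\one_{3R}u\|+\|\one_{3R}H_0u\|\big),
\qquad u\in D(H_0).
\end{equation}

\begin{lem}\label{lem:compact}
The operator $V(H_0+i)^{-1}$ is compact, and $H$ is self-adjoint on $D(H_0)$. If
$f$ is continuous and vanishes at infinity, then $f(H)-f(H_0)$ is compact.
\end{lem}

\begin{proof}
By \eqref{eq:elliptic}, $\chi_R(H_0+i)^{-1}$ is bounded from $L^2$ to $W^{2,2}$.
Therefore $V\chi_R(H_0+i)^{-1}$ is compact, by \eqref{va1} for $V^1$ and by
Rellich's compactness theorem for $V^2$. Since $\|V(1-\chi_R)\|_{L^\infty}\to0$
as $R\to\infty$, the first claim follows. The second is then the Kato--Rellich
theorem. The third holds for $f(\lambda)=(\lambda\pm i)^{-1}$ by the resolvent
identity, and in general by the Stone--Weierstrass theorem.
\end{proof}

\subsection{The generator of dilations}

Let $A=-i(x\cdot\nabla+n/2)$. It is self-adjoint on
$\{v\in L^2;\ x\cdot\nabla v\in L^2\}$, and $(e^{isA}v)(x)=e^{ns/2}v(e^sx)$.
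Suppose that $b$ is supported in $\{|x|\le2R\}$, and that $b$ and the
distribution $x\cdot\nabla b$ are functions bounded by $M$. Then the Leibniz
rule gives
\begin{equation}\label{eq:leibniz}
\|\jap A(bv)\|\lesssim M\big(\|v\|+\|\one_{2R}|x|\nabla v\|\big)
\end{equation}
for $v\in C_0^\infty(\R^n)$, and by density for $v\in W^{1,2}$. We set
\[
Q=\{v\in W^{1,2};\ |x|^{\alpha/2}v\in L^2\},\qquad
\|v\|_Q^2=\|\nabla v\|^2+\||x|^{\alpha/2}v\|^2 .
\]
Poincar\'e's inequality for $\chi_1v$ shows that $\|v\|\lesssim\|v\|_Q$. So $Q$
is a Hilbert space, densely and continuously embedded in $L^2$. The next lemma
corresponds to \eqref{eq:class1}.

\begin{lem}\label{lem:lower}
For $v\in Q$, we have $\|\jap A^{\gamma/2}v\|\lesssim\|v\|_Q$.
\end{lem}

\begin{proof}
Let $R\ge1$, and let $E_R$ be the spectral projection of $A$ on
$\{|a|>R^{1+\alpha/2}\}=\{|a|^\gamma>R^\alpha\}$. We have
$\|E_Rv\|\le\|(1-\chi_R)v\|+R^{-1-\alpha/2}\|A\chi_Rv\|$. Hence, by
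\eqref{eq:leibniz},
\[
\|E_Rv\|^2\lesssim\int_{|x|>R}|v|^2dx
+R^{-2-\alpha}\Big(\|v\|^2+\int_{|x|\le2R}|x|^2|\nabla v|^2dx\Big).
\]
Multiply by $\alpha R^{\alpha-1}$ and integrate over $R\ge1$. With
$s_+=\max(s,0)$, Tonelli's theorem yields
\[
\big\|(|A|^\gamma-1)_+^{1/2}v\big\|^2\lesssim
\||x|^{\alpha/2}v\|^2+\|v\|^2+\|\nabla v\|^2\lesssim\|v\|_Q^2 .
\]
Since $\jap a^\gamma\le2+(|a|^\gamma-1)_+$, the lemma follows.
\end{proof}

The counterpart of \eqref{eq:class2} is the following.

\begin{lem}\label{lem:local}
For $R\ge1$ and $u\in D(H_0)$, we have
\[
\|\one_Ru\|\lesssim R^{1+\alpha/2}
\big(\|\jap A^{-1}u\|+\|\jap A^{-1}H_0u\|\big).
\]
\end{lem}

\begin{proof}
Let $g=\one_Ru$ and $w=(-\Delta+R^\alpha)^{-1}g$. By Plancherel's theorem,
\[
R^\alpha\|w\|+R^{\alpha/2}\|\nabla w\|+\|\nabla^2w\|\lesssim\|g\|.
\]
Since $g=\chi_R(-\Delta+R^\alpha)w$, we can write $g=H_0(\chi_Rw)+g_1$, with
\[
g_1=bw+2\nabla\chi_R\cdot\nabla w,\qquad
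b=(|x|^\alpha+R^\alpha)\chi_R+\Delta\chi_R .
\]
Estimate \eqref{eq:leibniz} applies to $\chi_R$ and to $b$ with
$M\lesssim R^\alpha$, and to $\partial_j\chi_R$ with $M\lesssim R^{-1}$. Thus
\[
\|\jap A\chi_Rw\|+\|\jap Ag_1\|\lesssim
R^\alpha\big(\|w\|+R\|\nabla w\|\big)
+R^{-1}\big(\|\nabla w\|+R\|\nabla^2w\|\big)
\lesssim R^{1+\alpha/2}\|g\|.
\]
To conclude, apply the Cauchy--Schwarz inequality to
$\|g\|^2=(g,u)=(\chi_Rw,H_0u)+(g_1,u)$.
\end{proof}

\section{Propagation estimates}\label{sec:prop}

\subsection{General framework}

We need two textbook facts about semigroups.

\begin{itemize}
\item[(S1)] (\cite[\S VI.2.1 and \S IX.1]{Kato}.) Let $q$ be a bounded
sesquilinear form on $Q$, with $\re q(v,v)\ge c\|v\|_Q^2$ for some $c>0$. Let
$K$ be the associated operator in $L^2$, defined by $(w,Kv)=q(w,v)$. Then
$(1+\tau K)^{-1}$ is a contraction for $\tau>0$, and
$e^{-tK}=\slim_{k\to\infty}(1+tK/k)^{-k}$ is a strongly continuous contraction
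semigroup. For $v_0\in L^2$, the function $v(t)=e^{-tK}v_0$ is $C^1$ for $t>0$,
with $v(t)\in D(K)\subset Q$ and $v'=-Kv$.

\item[(S2)] (Trotter--Kato, \cite[Theorem~III.4.8]{EN}.) Let $-K_j$ and $-K$
generate strongly continuous contraction semigroups. Suppose that $K_jv\to Kv$
for all $v$ in a core of $K$ contained in every $D(K_j)$. Then
$e^{-tK_j}\to e^{-tK}$ strongly, for each $t\ge0$.
\end{itemize}

\subsection{Complex dilations}

\begin{lem}\label{lem:energy}
Let $0<\theta\le1$ and $\phi\in D(e^{-\theta A})$. Then
$v(t)=e^{-\theta A}e^{-itH_0}\phi$ is well defined and continuous for $t\ge0$.
For $t>0$, it is $C^1$ in $L^2$, it belongs to $Q$, and
\begin{equation}\label{eq:energy}
\frac d{dt}\|v\|^2=-2\sin(2\theta)\|\nabla v\|^2
-2\sin(\alpha\theta)\||x|^{\alpha/2}v\|^2 .
\end{equation}
\end{lem}

\begin{proof}
For $\zeta$ in the strip $S=\{\zeta\in\C;\ 0<\im\zeta<\pi/2\}$, define on $Q$
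\[
q_\zeta(w,v)=ie^{-2\zeta}(\nabla w,\nabla v)
-ie^{\alpha\zeta}\big(|x|^{\alpha/2}w,|x|^{\alpha/2}v\big).
\]
The coefficients $ie^{-2\zeta}$ and $-ie^{\alpha\zeta}$ have positive real
parts. So (S1) provides an operator $K_\zeta$ and a contraction semigroup
$T_\zeta(t)=e^{-tK_\zeta}$. For $\zeta=i\theta$, these real parts are
$\sin(2\theta)$ and $\sin(\alpha\theta)$. By (S1), it is therefore enough to
prove that $e^{-itH_0}\phi\in D(e^{-\theta A})$ and that
\begin{equation}\label{eq:intertwine}
e^{-\theta A}e^{-itH_0}\phi=T_{i\theta}(t)e^{-\theta A}\phi,\qquad t\ge0.
\end{equation}

By the Lax--Milgram lemma, $1+\tau K_\zeta$ extends to an isomorphism
$Q\to Q^*$. This isomorphism, and hence its inverse, is holomorphic in $\zeta$.
The contractions $(1+tK_\zeta/k)^{-k}$ are thus holomorphic in $\zeta\in S$, and
so is their strong limit $T_\zeta(t)$, by Vitali's theorem.

For real $s$, a change of variables gives
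$q_\zeta(e^{-isA}w,e^{-isA}v)=q_{\zeta+s}(w,v)$. Hence
$e^{isA}T_\zeta(t)=T_{\zeta+s}(t)e^{isA}$. Let $\mathcal D$ be the space of
vectors with bounded spectral support for $A$. Take $w,\phi\in\mathcal D$ and
$0<\delta<1/2$. The identity
\[
\big(e^{-i\bar zA}w,T_{i\delta}(t)\phi\big)
=\big(w,T_{i\delta+z}(t)e^{izA}\phi\big)
\]
holds for real $z$, and both sides are holomorphic in the strip $S-i\delta$. It
therefore holds at $z=i\theta$. Now let $\delta\to0$. We have
$K_{i\delta}\to iH_0$ pointwise on the core $C_0^\infty(\R^n)$, so
$T_{i\delta}(t)\to e^{-itH_0}$ strongly, by (S2). We obtain
\[
\big(e^{-\theta A}w,e^{-itH_0}\phi\big)
=\big(w,T_{i\theta}(t)e^{-\theta A}\phi\big).
\]
Since $\mathcal D$ is a core for $e^{-\theta A}$, this extends to all
$w,\phi\in D(e^{-\theta A})$. As $e^{-\theta A}$ is self-adjoint,
\eqref{eq:intertwine} follows.
\end{proof}

\subsection{Minimal velocity estimate}

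We split states into outgoing and incoming parts by means of
\[
J_\pm=(1+e^{\mp A})^{-1},\qquad J_++J_-=\one .
\]
These operators are bounded, self-adjoint and injective, so their ranges are
dense.

\begin{prop}\label{prop:minvel}
There is $c>0$ such that, for $t\ge0$,
\[
\big\|(1+A_+)^{-1}e^{-itH_0}J_+\big\|\lesssim d(t):=
\begin{cases}
(1+t)^{-\kappa}&\text{if }0<\alpha<2,\\
e^{-ct}&\text{if }\alpha=2,
\end{cases}
\]
where $A_+=\max(A,0)$.
\end{prop}

\begin{proof}
Let $\|\psi\|=1$ and $\phi=J_+\psi$. Since $e^{-\theta a}\le1+e^{-a}$, we have
$\|e^{-\theta A}\phi\|\le1$ for $0\le\theta\le1$. Let $\mu_t$ be the spectral
measure of $A$ in the state $e^{-itH_0}\phi$. Its mass is at most $1$. For
$0<\theta\le1$, both sines in \eqref{eq:energy} are $\gtrsim\theta$. So
Lemmas~\ref{lem:energy} and \ref{lem:lower} give, for $0\le s\le t$,
\[
\int e^{-2\theta a}d\mu_t(a)
+c_0\theta\int_s^t\!\!\int\jap a^\gamma e^{-2\theta a}d\mu_\tau(a)\,d\tau
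\le\int e^{-2\theta a}d\mu_s(a),
\]
with $c_0>0$ depending only on $n$ and $\alpha$. Multiplying by $\theta$ and
integrating over $]0,1]$, we get
\begin{equation}\label{eq:yz}
y(t)+c_0\int_s^tz(\tau)\,d\tau\le y(s),\qquad
y(t)=\int m\,d\mu_t,\quad z(t)=\int h\,d\mu_t,
\end{equation}
where
\[
m(a)=\int_0^1\theta e^{-2\theta a}d\theta,\qquad
h(a)=\jap a^\gamma\int_0^1\theta^2e^{-2\theta a}d\theta .
\]
In particular, $y$ is nonincreasing and $0<y(t)\le y(0)\le1$.

For $a\ge0$, we have $m(a)\asymp(1+a)^{-2}$ and $h(a)\asymp(1+a)^{\gamma-3}$.
For $a\le0$, the function $\theta\mapsto\theta e^{-2\theta a}$ is increasing and
at least equal to $\theta$, so
\[
\frac12\le m(a)\le2\int_{1/2}^1\theta e^{-2\theta a}d\theta\le4h(a).
\]
With $r=(3-\gamma)/2\ge1$, we have therefore, for all $a\in\R$,
\begin{equation}\label{eq:mh}
(1+a_+)^{-2}\lesssim m(a)\lesssim h(a)+h(a)^{1/r}.
\end{equation}
By H\"older's inequality, $y\lesssim z+z^{1/r}$. This implies $y^r\lesssim z$
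when $z\le1$, and the same bound is trivial when $z\ge1$, because $y\le1$. Hence
\eqref{eq:yz} yields
\[
y'\le-c_1y^r\quad\text{a.e.},
\]
with $c_1>0$ depending only on $n$ and $\alpha$.

If $\alpha<2$, then $r-1=1/(2\kappa)$. The nondecreasing function $y^{1-r}$ is
at least $1$, and its derivative is at least $c_1(r-1)$ almost everywhere. Thus
$y(t)\lesssim(1+t)^{-2\kappa}$. If $\alpha=2$, then $r=1$, and the same argument
applied to $-\ln y$ gives $y(t)\le e^{-c_1t}$. Finally,
$\|(1+A_+)^{-1}e^{-itH_0}\phi\|^2\lesssim y(t)$, by the first inequality in
\eqref{eq:mh}.
\end{proof}

Since $(1+e^a)^{-1}\le(1+a_+)^{-1}$ and $\Ran J_+$ is dense, the proposition
implies
\begin{equation}\label{eq:incoming}
\slim_{t\to+\infty}J_-e^{-itH_0}=0 .
\end{equation}
Since $\Ran J_-$ is dense, it follows that $e^{-itH_0}\to0$ weakly as
$t\to+\infty$.

\section{Asymptotic completeness}\label{sec:complet}

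From now on, $f(\lambda)=e^{-\lambda^2}$.

\subsection{Integrability of the perturbation}

\begin{prop}\label{prop:cook}
We have
$\displaystyle\int_0^\infty\big\|Ve^{\mp itH_0}f(H_0)J_\pm\big\|\,dt<\infty$.
\end{prop}

\begin{proof}
Complex conjugation commutes with $H_0$ and $V$, and changes $A$ into $-A$. It
exchanges the two statements, so we only consider $F(t)=e^{-itH_0}f(H_0)J_+$.

Set $d(t)=1$ for $t<0$. Then $\|\jap A^{-1}e^{-itH_0}J_+\|\lesssim d(t)$ for all
$t\in\R$, by Proposition~\ref{prop:minvel}. Also $d(t+s)\le e^{C|s|}d(t)$,
because $\ln d$ is Lipschitz. By Fourier inversion,
$H_0^jf(H_0)=\int\rho_j(s)e^{-isH_0}ds$, where $\rho_j$ is a polynomial times
$e^{-s^2/4}$. Hence
\[
\|\jap A^{-1}H_0^jF(t)\|\lesssim\int|\rho_j(s)|\,d(t+s)\,ds\lesssim d(t),
\qquad j=0,1,2.
\]
Lemma~\ref{lem:local} and the boundedness of $H_0^jf(H_0)$ now give, for $R\ge1$
and $j=0,1$,
\begin{equation}\label{eq:sojourn}
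\int_0^\infty\|\one_RH_0^jF(t)\|\,dt\lesssim
\int_0^\infty\min\big(1,R^{1+\alpha/2}d(t)\big)\,dt\lesssim p_\alpha(R),
\end{equation}
where $p_\alpha(R)$ is the value of $p_\alpha$ on the sphere $|x|=R$. Indeed, if
$\alpha<2$, the second integrand is at most
$\min(1,(R^{1-\alpha/2}/t)^\kappa)$, and $\kappa>1$. If $\alpha=2$, the second
integral equals $(1+2\ln R)/c$.

Fix $R\ge1$ such that $\chi_R=1$ on the support of $V^1$. Then
$\|V^1u\|\lesssim\|\chi_Ru\|_{W^{2,2}}$ by \eqref{va1}. So $\|V^1F(t)\|$ is
integrable, by \eqref{eq:elliptic} and \eqref{eq:sojourn}.

For $k\ge1$, define $R_k\ge1$ by $p_\alpha(R_k)=2^k$. By \eqref{va2},
$|V^2|\lesssim\sum_{k\ge1}2^{-k(1+\varepsilon)}\one_{R_k}$ almost everywhere.
Using \eqref{eq:sojourn} again, we find
\begin{equation}\label{eq:sum}
\int_0^\infty\|V^2F(t)\|\,dt\lesssim\sum_{k\ge1}2^{-k(1+\varepsilon)}2^k<\infty,
\end{equation}
which completes the proof.
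\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\noindent{\bf First step.} Existence.

Let $\Omega(t)=e^{itH}e^{-itH_0}$. Duhamel's formula reads
\[
(\Omega(t)-\one)f(H_0)J_\pm=i\int_0^te^{isH}Vf(H_0)e^{-isH_0}J_\pm\,ds .
\]
By Lemma~\ref{lem:compact}, $Vf(H_0)$ is compact, so the integrand is compact
and norm continuous in $s$. By Proposition~\ref{prop:cook}, the integral
converges in norm as $t\to\pm\infty$. The range of $f(H_0)J_\pm$ is dense, so
the limits $\Omega^\pm=\slim_{t\to\pm\infty}\Omega(t)$ exist, and
\begin{equation}\label{eq:K}
(\Omega^\pm-\one)f(H_0)J_\pm\quad\text{is compact.}
\end{equation}
By construction, $\Omega^\pm$ are isometries, and
$(\Omega^\pm)^*e^{-itH}=e^{-itH_0}(\Omega^\pm)^*$. If $\psi$ is an eigenvector
of $H$ and $\phi\in L^2$, then
$|(\psi,\Omega(t)\phi)|=|(\psi,e^{-itH_0}\phi)|\to0$ as $t\to+\infty$. Thus
$\Ran\Omega^+$ is a closed subspace of $\mathcal H_c$.

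\smallskip
\noindent{\bf Second step.} Completeness.

Let $\psi\in\mathcal H_c$ satisfy $(\Omega^+)^*\psi=0$. We show that $\psi=0$.
Wiener's theorem \cite[Theorem~XI.114]{RS} says that the Fourier transform of a
finite measure without atoms tends to zero in quadratic time average. So, for an
orthonormal basis $(e_j)$ of $L^2$,
\[
\frac1T\int_0^T\sum_{j\ge1}2^{-j}|(e_j,e^{-itH}\psi)|^2dt\longrightarrow0
\quad\text{as }T\to+\infty .
\]
Hence there are times $t_k\to+\infty$ such that $\psi_k=e^{-it_kH}\psi$ tends
weakly to $0$. By Lemma~\ref{lem:compact}, \eqref{eq:K} and the relation
$J_++J_-=\one$, the operator
\[
f(H)-\Omega^+f(H_0)J_+-\Omega^-f(H_0)J_-
\]
is compact. Therefore, as $k\to\infty$,
\begin{align*}
(\psi,f(H)\psi)=(\psi_k,f(H)\psi_k)
&=\big(J_+e^{-it_kH_0}f(H_0)(\Omega^+)^*\psi,\psi_k\big)\\
&\quad+\big(J_-e^{-it_kH_0}f(H_0)(\Omega^-)^*\psi,\psi_k\big)+o(1).
\end{align*}
The first term on the right vanishes, and the second tends to $0$ by
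\eqref{eq:incoming}. Since $f>0$, we get $\psi=0$. Thus
$\Ran\Omega^+=\mathcal H_c$, that is, $\Omega^+(\Omega^+)^*=\one^c(H)$.

\smallskip
\noindent{\bf Third step.} The limit \eqref{eq:W2}.

For $\psi\in L^2$, set $\phi=(\Omega^+)^*\psi$, so that
$\one^c(H)\psi=\Omega^+\phi$. Then
\[
\big\|e^{itH_0}e^{-itH}\one^c(H)\psi-\phi\big\|
=\|\Omega^+\phi-\Omega(t)\phi\|\longrightarrow0\quad\text{as }t\to+\infty .
\]
The theorem is proved.\qed

\begin{rema}
For $\phi\in\mathcal D$, Proposition~\ref{prop:minvel} gives
$(\phi,e^{-itH_0}\phi)=\mathcal O(d(|t|))$, which is integrable on $\R$. So the
spectrum of $H_0$ is absolutely continuous. By Theorem~\ref{th:main}, $H$ has no
singular continuous spectrum.
\end{rema}

\section{Generalizations}\label{sec:gen}

We have used only the size and the homogeneity of $|x|^\alpha$, and
\eqref{va2} was needed only to obtain decay at infinity and to sum the series
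in \eqref{eq:sum}. The same proof thus gives the following statement, which
includes $H_0=-\Delta-\sum_{j=1}^n\omega_j^2x_j^2$ with all $\omega_j>0$.

\begin{theo}
Let $0<\alpha\le2$. Let $U$ be measurable and positively homogeneous of degree
$\alpha$, with $C^{-1}|x|^\alpha\le U(x)\le C|x|^\alpha$ for some $C\ge1$. Then
Theorem~\ref{th:main} holds for $H_0=-\Delta-U$. Moreover, \eqref{va2} can be
replaced by
\[
V^2\in L^\infty(\R^n),\qquad\int_0^\infty\nu(\rho)\,d\rho<\infty,
\quad\text{where }\nu(\rho)=\|V^2\|_{L^\infty(\{p_\alpha\ge\rho\})}.
\]
\end{theo}

\begin{proof}
The constants now also depend on $U$. Section~\ref{sec:domain} is unchanged,
since $\nu$ decreases to $0$, and Lemma~\ref{lem:lower} does not involve $H_0$.
In the proof of Lemma~\ref{lem:local}, replace $|x|^\alpha$ by $U$ in the
definition of $b$. Estimate \eqref{eq:leibniz} still applies, because
$x\cdot\nabla U=\alpha U$ in the sense of distributions. In
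Lemma~\ref{lem:energy}, replace $|x|^{\alpha/2}$ by $U^{1/2}$, which has the same
homogeneity and is comparable to it. Finally, the series in \eqref{eq:sum}
becomes $\|V^2\|_{L^\infty}+\sum_{k\ge2}2^k\nu(2^{k-1})$. It converges because
$\nu$ is nonincreasing and integrable.
\end{proof}

\end{document}
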